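# Monodromy and Galois groups of the quantum differential equation of $\mathrm{Hilb}^n(\mathbb C^2)$ at all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smirnov computed the monodromy of the quantum differential equation of $\mathrm{Hilb}^n(\mathbb C^2)$ for generic equivariant parameters. We find its composition factors for every $(\epsilon_1,\epsilon_2)\in\mathbb C^2$. The Galois group of each factor contains the special linear group, apart from classical hypergeometric cases and one further case of rank two. In particular, for $n\ge3$ the Galois group of the equation contains the special linear group if and only if none of the numbers $\epsilon_1+\epsilon_2$, $k\epsilon_1$, $k\epsilon_2$ with $1\le k\le n$ is an integer. Examples for $n=2$ and $n=3$ are given in the Appendix.

## 1. Introduction

### 1.1 The quantum differential equation

Let $\Lambda=\mathbb C[p_1,p_2,\dots]$ be the Fock space, graded by $\deg p_k=k$, and write $\partial_k=\partial/\partial p_k$. Okounkov and Pandharipande [OP1, OP2] identified the quantum connection of $\mathrm{Hilb}^n(\mathbb C^2)$ with the equation $z\,d\psi/dz=\mathbf m(z)\psi$ on $\Lambda_n$, where
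$$
\mathbf m(z)=\frac{\epsilon_1+\epsilon_2}{2}\sum_k\Big(k\frac{z^k+1}{z^k-1}-\frac{z+1}{z-1}\Big)kp_k\partial_k+\frac12\sum_{k,l}\big(\epsilon_1\epsilon_2(k+l)p_kp_l\partial_{k+l}-kl\,p_{k+l}\partial_k\partial_l\big).\tag{1}
$$
It has regular singularities at $0$, $\infty$ and the roots of unity of orders $2,\dots,n$. Put
$$
t_i=e^{2\pi i\epsilon_i},\qquad \hbar=t_1t_2,\qquad M_k=(1-t_1^k)(1-t_2^k),\qquad M=M_1 .
$$

Smirnov's monodromy theorem [Sm, Theorem 17] expresses the monodromy around $e^{2\pi iw}$ through the quantum toroidal algebra of $\mathfrak{gl}_1$. It is a statement about generic parameters, and it does not say how the representation decomposes or how large its image is. We address these questions at every value of the parameters.

### 1.2 Composition factors of the monodromy

For $\hbar=1$ the monodromy is abelian [OP2], so we assume $\hbar\neq1$. Let
$$
S=\{k\ge1: M_k\neq0\},\qquad L=\Lambda/(p_k:k\notin S)=\mathbb C[p_k:k\in S].
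$$
We will see that the monodromy for $\mathrm{Hilb}^m(\mathbb C^2)$ induces an action on the degree $m$ part $L_m$.

To each $k\notin S$ we attach a character $\chi_k$ of the fundamental group. If $t_1$ has order $r$ and $k=rj$, it is the monodromy of
$$
z^{(k-j)/2}\left(\frac{z^{j/2}-z^{-j/2}}{z^{1/2}-z^{-1/2}}\right)^{k\epsilon_2}.\tag{2}
$$
If $t_2^k=1$, we exchange the indices $1$ and $2$. The two rules agree when both apply. For a partition $\nu$ with no parts in $S$, put $\chi_\nu=\prod_i\chi_{\nu_i}$.

**Theorem 1.** *Let $(\epsilon_1,\epsilon_2)\in\mathbb C^2$ with $\hbar\ne1$. Every nonzero $L_m$ is irreducible. The semisimplification of the monodromy of (1) on $\Lambda_n$ is*
$$
\bigoplus_\nu\ \chi_\nu\otimes L_{n-|\nu|},
$$
*where $\nu$ runs over the partitions with $|\nu|\le n$ and no parts in $S$.*

### 1.3 Galois groups

Since the singularities are regular, the differential Galois group is the Zariski closure of the monodromy group.

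**Theorem 2.** *Let $\hbar\neq1$ and $m\ge3$. The Zariski closure of the monodromy group in $GL(L_m)$ contains $SL(L_m)$, unless $m=3$ and $\{t_1,t_2\}=\{\zeta,-\zeta\}$ for a primitive cube root of unity $\zeta$. In that case $\dim L_3=2$ and the group is monomial.*

For $m=2$, equation (1) is the Gauss hypergeometric equation, whose Galois group is classical.

**Corollary 1.** *For $n\geq 3$ the following are equivalent:*

1. *Equation (1) is irreducible on $\Lambda_n$.*
2. *Its Galois group contains $SL(\Lambda_n)$.*
3. *We have $\epsilon_1+\epsilon_2\notin\mathbb Z$, and $k\epsilon_1,k\epsilon_2\notin\mathbb Z$ for $1\le k\le n$.*

In the reducible case we also obtain explicit generators of the monodromy group (Proposition 1) and the semisimple part of the Galois group (Corollary 2). We do not determine its unipotent radical.

### 1.4 Connections with other work

Our inputs are the generic formula of [Sm], which builds on [OS], and the polynomiality, unitarity and connection theorems of [OP2]. Zhu [Zh] extended the generic formula to affine type $A$. Dobrovolska, Gorsky and Smirnov [DGS] diagonalized a single local monodromy operator using canonical bases. We study the group generated by all of these operators.

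The passage from irreducibility through primitivity to the Galois group follows the strategy of Beukers and Heckman [BH]. The splitting off of the variables $p_k$, $k\notin S$, resembles the factorization of Macdonald polynomials at roots of unity [DM]. The main new step is in Section 4. There we follow a degree filtration of $L$ across successive walls, using only constants that are nonzero whenever $M(1-\hbar)\ne0$.

## 2. Monodromy for generic parameters

### 2.1 Vertex operators

We use plethystic notation. Thus $f[X+Ms]$ is obtained from $f$ by $p_k\mapsto p_k+M_ks^k$, and $\Omega[A]=\sum_l h_l[A]=\exp\sum_kp_k[A]/k$. Put $\iota f=f[-X]$. The operator $\nabla$ acts on the modified Macdonald polynomial $\tilde H_\lambda$ by $\prod_{(i,j)\in\lambda}t_1^{j-1}t_2^{i-1}$.

Let $R=\mathbb Q[t_1^{\pm1},t_2^{\pm1},M^{-1},(1-\hbar)^{-1}]$. The sign $\doteq$ means equality up to a unit of $R$, or up to a nonzero number once $t=(t_1,t_2)$ is specialized. Following [GHT], up to a rescaling, define
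$$
D(u)f=\sum_jD_jf\,u^j=\Omega[-uX]\,f[X+M/u],
$$
$$
\Delta(s)f=\sum_j\delta_jf\,s^j=\frac{1-\hbar}{M}\,\Omega[X/s]\,f[X-Ms/\hbar].
$$
With $t_3=\hbar^{-1}$, define also the power series
$$
\sum_i\theta_iu^i=\Omega[(1-\hbar)uX],\qquad \Theta(s)f=\sum_i\Theta_if\,s^i=f[X+M(1-t_3)s],
$$
$$
\phi(x)=\sum_i\phi_ix^i=\prod_{i=1}^3\frac{1-x/t_i}{1-t_ix}.
$$
Normal ordering gives
$$
\begin{gathered}
[\delta_j,D_c]=\hbar^{-c}\theta_{c-j}-\Theta_{j-c},\qquad \Theta(s)D(u)=\phi(us)D(u)\Theta(s),\\
[\partial_1,D_c]=-D_{c-1},\qquad [D_c,p_1]=MD_{c+1}.
\end{gathered}\tag{3}
$$
Here $\theta_1=(1-\hbar)p_1$ and $\Theta_1=-\phi_1\partial_1$, and $\phi_1=M(1-\hbar)/\hbar$ is a unit.

### 2.2 The quantum toroidal algebra

Over $\mathbb Q(t_1,t_2)$, the quantum toroidal algebra, or elliptic Hall algebra, acts on $\Lambda$ [BS, FT, SV]. See [BHMPS, §3] for the plethystic form of this action. We scale the standard generator indexed by $(b,a)\in\mathbb Z^2\setminus0$ by $M_{\gcd(a,b)}$ and call it $\alpha_{(b,a)}$. It raises the degree by $b$.

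Let $v=(b,a)$ and $v'$ form a basis of $\mathbb Z^2$, and let $k\ge1$. We use the following facts.

- **(E1)** $\alpha_{(j,1)}\doteq D_j$, $\ \alpha_{(-j,-1)}\doteq\delta_j$, $\ \alpha_{(1,0)}\doteq p_1$, $\ \alpha_{(-1,0)}\doteq\partial_1$, and $\nabla\alpha_{(b,a)}\nabla^{-1}\doteq\alpha_{(b,a+b)}$.
- **(E2)** $[\alpha_{-kv},\alpha_{kv}]\doteq M_k(1-\hbar^{bk})/(1-\hbar^k)$. All other pairs of generators on the line $\mathbb Zv$ commute.
- **(E3)** $[\alpha_{kv},\alpha_{v'}]\doteq M_k\,\alpha_{kv+v'}$.
- **(E4)** $[\alpha_{v'},\alpha_{kv-v'}]\doteq(1-\hbar^k)\alpha_{kv}+P$, where $P$ is a polynomial over $R$ of weight $k$ in the elements $(1-\hbar^l)\alpha_{lv}$, $1\le l<k$.

### 2.3 Monodromy operators

Let $w=a/b\in(0,1)$ be in lowest terms, and let $v=(b,a)$. Put $\eta_k=\alpha_{-kv}/M_k$. Let $\xi_k\doteq(1-\hbar^k)\alpha_{kv}$ be normalized by $[\eta_k,\xi_k]=\hbar^{-bk}-1$. Define
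$$
C_w=\prod_{k\ge1}C_{w,k},\qquad C_{w,k}=\sum_{l\ge0}\frac{\xi_k^l\,\eta_k^l}{l!}.\tag{4}
$$
For $w=1/b$ we have $\xi_1\eta_1=D_b\delta_b$ by (3). In general,
$$
C_w\,\alpha_{kv}=\hbar^{-bk}\alpha_{kv}\,C_w\qquad(k\in\mathbb Z\setminus0).\tag{5}
$$
The inverse of $C_w$ is Smirnov's operator $\mathbf B_w$, normalized as in [DGS, (1.3), (4.17)].

All loops are based at $z=1$. Let $\gamma_0$ be the positive loop around $0$. Let $\gamma_w$ run counterclockwise just inside the unit circle, encircle $e^{2\pi iw}$ positively, and return. Write $\mathrm{Hol}(\gamma)$ for parallel transport, and put $\rho(\gamma)=\mathbf\Gamma^{-1}\mathrm{Hol}(\gamma)\mathbf\Gamma$. Here $\mathbf\Gamma$ is the algebra map
$$
p_k\mapsto\frac{2\pi i\,k^{k(\epsilon_1+\epsilon_2)}}{k\,\Gamma(k\epsilon_1)\Gamma(k\epsilon_2)}\,p_k .
$$
We state the known results in the conventions of [OP2], whose variable $q$ is our $-z$.

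**Theorem 3** ([OP2, Theorems 3 and 4], [Sm, Theorem 17]). *The entries of $\rho(\gamma)$ are Laurent polynomials in $t_1,t_2$, and*
$$
\rho(\gamma_0)=\nabla^{-1},\qquad\rho(\gamma_w)=C_w^{-1}.
$$
*The pairing*
$$
\langle p_\mu,p_\nu\rangle=\delta_{\mu\nu}\,|\mathrm{Aut}\,\mu|\prod_i\mu_iM_{\mu_i}\tag{6}
$$
*between the representations $\rho$ at $t$ and at $t^{-1}$ is invariant.*

Let $G$ be the group generated by $\nabla$ and the $C_w$. Since $\mathbf m(1/z)=-\iota\,\mathbf m(z)\,\iota$, the involution $\iota$ normalizes the image of $G$ in each degree. For the same reason, the positive loop $\gamma_\infty$ around $\infty$ acts by $\iota\nabla^{-1}\iota$.

## 3. Specialization of the monodromy

### 3.1 Arbitrary parameters

The matrix $\mathbf\Gamma$ can degenerate. A small extension of the argument of [OP2] handles this.

**Proposition 1.** *Fix $\epsilon\in\mathbb C^2$ and let $I=\{i:\operatorname{Re}\epsilon_i\le0\}$. Let $\Phi$ be the algebra map $p_k\mapsto p_k\prod_{i\in I}(1-t_i^k)$. Then $\Phi\rho\Phi^{-1}$ has Laurent polynomial entries, and its value at $t$ is isomorphic to the monodromy of (1) at $\epsilon$. In particular, this monodromy has the same composition factors as $\rho$ at $t$.*

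*Proof.* By the reflection formula, $\mathbf\Gamma=\mathbf\Gamma'\Phi$ with $\mathbf\Gamma'$ holomorphic and invertible near $\epsilon$. Hence $\Phi\rho\Phi^{-1}=\mathbf\Gamma'^{-1}\mathrm{Hol}\,\mathbf\Gamma'$ is holomorphic near $\epsilon$. Every point of $(\mathbb C^\times)^2$ has a logarithm with the given $I$, so the entries have no poles. The last claim follows from the equality of traces. ∎

If $t_1=1$, we may therefore take $\epsilon_1=0$ to find the composition factors. Then (1) is triangular in the basis $p_\nu$, and its diagonal part is solved by products of the functions (2) with $j=k$. The case $t_2=1$ is symmetric. This proves Theorem 1 for $M=0$, where Theorem 2 is vacuous.

**From now on we assume $M(1-\hbar)\ne0$.**

### 3.2 The commutant

Let $\mathcal A$ be the $R$-algebra generated by all $D_j$ and $\delta_j$. It contains $p_1$ and $\partial_1$ by (3).

**Lemma 1.** *Let $v=(b,a)$ be primitive with $a\ne0$, and let $k\ge1$. Then $(1-\hbar^k)\alpha_{kv}$ is an $R$-linear combination of products of $k|a|$ operators $D_j$ (if $a>0$) or $\delta_j$ (if $a<0$). Moreover, $[\alpha_{kv},\mathcal A]\subset M_k\mathcal A$.*

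*Proof.* Let $v_0$ and $x$ be primitive with $|\det(v_0,x)|\ge2$. Then $x=x'+x''$ for a basis $x',x''$ on which $\det(v_0,\cdot)$ takes nonzero values of the same sign. By (E3), $\alpha_x\doteq[\alpha_{x'},\alpha_{x''}]$.

Taking $v_0=(1,0)$ gives the first claim for $k=1$ by induction on $|a|$. For $k\ge2$, use (E4) with the second coordinate of $v'$ strictly between $0$ and $ka$. Taking $v_0=v$ reduces the second claim to (E2) and (E3). ∎

At a given point $t$, let $Z=\mathbb C[p_k:k\notin S]$ act on $\Lambda$ by multiplication. It commutes with $\mathcal A$.

**Lemma 2.** *At every point $t$, a homogeneous operator commuting with all $D_j$ belongs to $Z$.*

*Proof.* Dividing $D(u_1)\cdots D(u_a)$ by its scalar normal ordering factor, we see that the operator commutes with
$$
f\mapsto\Omega\Big[-X\sum u_i\Big]\,f\Big[X+M\sum u_i^{-1}\Big].
$$
Any finite set of the power sums $\sum_iu_i^{\pm k}$ is algebraically independent for large $a$. Taking linear terms in them shows that the operator commutes with all $p_k$ and all $M_k\partial_k$. ∎

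**Lemma 3.** *In the notation of §2.3, the operators $\alpha_{kv}$ and $\eta_k$ have entries in $R$. At every point $t$ we have $[\eta_k,Z]\subset Z$, and $\xi_k\in Z$ if $k\notin S$.*

*Proof.* By Lemma 1, $(1-\hbar^k)\alpha_{\pm kv}$ has entries in $R$ and commutes with $\mathcal A$ wherever $\hbar^k=1$. At a general point of this locus $Z=\mathbb C$. The operator has nonzero degree, so it vanishes there by Lemma 2. As $1-\hbar^k$ is squarefree, $\alpha_{\pm kv}$ has entries in $R$.

Where $M_k=0$, the same two lemmas give $\alpha_{\pm kv}\in Z$. This forces $\alpha_{-kv}=0$ there. As $M_k$ is squarefree, $\eta_k$ has entries in $R$. Finally, $\operatorname{ad}\eta_k$ preserves $\mathcal A$, so it preserves the commutant $Z$. ∎

### 3.3 The filtration of the monodromy

Let $Z_+\subset Z$ be the ideal of elements without constant term.

**Proposition 2.** *Each $g\in G$ normalizes $Z$, and $gp_kg^{-1}\equiv\chi_k(g)p_k$ modulo $Z_+^2$ for $k\notin S$.*

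*Proof.* The operator $\nabla$ normalizes $\mathcal A$ by (E1) and Lemma 1, so it normalizes $Z$.

Consider a factor $C_{w,k}$. If $k\in S$, it is either $1$ (when $\hbar^k=1$) or a series in elements of $\mathcal A$. In both cases it commutes with $Z$. If $k\notin S$, Lemma 3 and the Leibniz rule give
$$
C_{w,k}\,f\,C_{w,k}^{-1}=\sum_l\frac{\xi_k^l\,(\operatorname{ad}\eta_k)^l f}{l!}\in Z\qquad(f\in Z).
$$
The derivation $\operatorname{ad}\eta_k$ has degree $-bk$. So modulo $Z_+^2$ this automorphism fixes $p_i$ for $i\ne bk$, and it multiplies $p_{bk}$ by $1+[\eta_k,\xi_k]=\hbar^{-bk}$.

Thus $G$ acts on each $p_k\in Z_+/Z_+^2$ by a character $\chi$, which is the diagonal matrix entry at $p_k$. Let $t_1$ have order $r$ and let $k=rj$. We have shown that $\chi(\gamma_w)=\hbar^k$ if $jw\in\mathbb Z$, and $\chi(\gamma_w)=1$ otherwise. Also $\chi(\gamma_\infty)=\chi(\gamma_0)$, because $\iota$ is diagonal. The relation in the fundamental group now gives
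$$
\chi(\nabla)=\pm\, t_2^{k(j-1)/2}.
$$
The left side is a Laurent polynomial in $t_2$, so we can find the sign at $\hbar=1$. On that curve, $\nabla$ multiplies $s_\lambda[X/(1-t_1)]$ by $t_1$ raised to the sum of the contents of $\lambda$. Expanding $p_k$ in hooks, its diagonal entry is
$$
\frac1k\sum_{i=0}^{k-1}t_1^{\binom k2-ik}=(-1)^{k-j}.
$$
Since $t_2^{k(j-1)/2}=1$ at this point, $\chi$ is the monodromy of (2). ∎

It follows that $G$ preserves the ideals $Z_+^l\Lambda$. In particular it acts on $L$, and the associated graded representation of $\Lambda_n$ is $\bigoplus_\nu\chi_\nu\otimes L_{n-|\nu|}$. To prove Theorem 1, it remains to show that $L_m$ is irreducible.

## 4. Monodromy operators and the degree filtration

### 4.1 The degree filtration

All operators now act on $L$. Only those $k$ with $M_k(1-\hbar^k)\neq0$ contribute to (4). For $f\in L$ put
$$
\hat f(s_1,\dots,s_a)=f[X-M(s_1+\dots+s_a)/\hbar],\qquad d(f)=\deg_s\hat f(s),\qquad d^+(f)=\deg_sf[X+Ms].
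$$
Both degrees are additive on products. Let $F_c=\{f:d(f)\le c\}$ and $F_c^+=\iota F_c=\{f:d^+(f)\le c\}$. These spaces are stable under all $\partial_k$, and $F_0=\mathbb C$.

We have $f\in F_c$ if and only if $\delta_jf=0$ for all $j>c$. On $F_c$, the operator $\delta_c$ is a nonzero multiple of the coefficient of $s^c$ in $\hat f(s)$. Thus it acts on $F_c$ as a differential operator with constant coefficients, with kernel $F_{c-1}$.

**Lemma 4.**

(a) *$F_1\cap F_1^+\cap L_m=0$ for $m\ge2$.*

(b) *If $\hat f(s_1,\dots,s_a)$ has total degree less than $j_1+\dots+j_a$, then $\delta_{j_1}\cdots\delta_{j_a}f=0$.*

(c) *On $F_b$ we have $\delta_b\delta_{b-1}=(1-M/\hbar)\,\delta_{b-1}\delta_b$.*

*Proof.* (a) On $F_1\cap F_1^+$ the mutually inverse translations by $\pm Ms$ act as $1\pm Ms\,\partial_1$. Hence $\partial_1^2=0$ there. The kernel of $\partial_1$ on $F_1$ is $\mathbb C$, and the claim follows.

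(b) This follows from
$$
\Delta(s_1)\cdots\Delta(s_a)f\doteq\prod_{i<j}\Omega\Big[-\frac{Ms_i}{\hbar s_j}\Big]\cdot\Omega\Big[X\sum s_i^{-1}\Big]\,\hat f(s_1,\dots,s_a).
$$

(c) Take $a=2$. The product of the last two factors is symmetric and has exponents at most $b$. Its part of degree $2b-1$ is therefore a multiple of $s_1^bs_2^{b-1}+s_1^{b-1}s_2^b$. Multiply by $1-Ms_1/(\hbar s_2)+\cdots$ and compare the coefficients of these two monomials. ∎

Let $C_w^{(K)}$ be the part of (4) whose annihilation operators have total bidegree $-Kv$. Then $C_w^{(0)}=1$ and $C_w^{(1)}\doteq\alpha_v\alpha_{-v}$. By Lemmas 1 and 4(b), for $w=a/b$,
$$
C_w^{(K)}f=0\quad\text{if }\hat f(s_1,\dots,s_{Ka})\text{ has total degree less than }Kb.\tag{7}
$$

**Lemma 5.**

(i) *$C_w$ is the identity on $F_c$ if $0<w<1/c$.*

(ii) *If $g\in F_c$ and $\delta_c^2g=0$, then $C_{1/c}\,g=g+D_c\delta_cg$.*

(iii) *If $g\in F_{c-1}$, then*
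$$C_{1/c}D_{c+1}g=D_{c+1}g+\kappa D_c(p_1g)+T\delta_{c-1}g,$$
*where $\kappa\neq0$ and $T$ is a linear combination of $\alpha_{(c,1)}^2$ and $\alpha_{(2c,2)}$.*

(iv) *If $g\in F_c$, then $(C_{2/(2c+1)}-1)D_{c+1}g\doteq[D_{c+1},D_c]\,\delta_cg$.*

(v) *If $g\in F_c$, then $(C_{1/(c+1)}-1)D_cg\doteq D_{c+1}\partial_1g$.*

*Proof.* Parts (i) and (ii) follow from (7). For (ii), note that each monomial of $\hat g$ has at most one exponent equal to $c$.

In (iii)–(v) we apply $C_w$ to $\alpha_{v'}g$, where $v,v'$ form a basis and the annihilation operators in $C_w$ kill $g$. By (E3),
$$
C_w^{(K)}\alpha_{v'}g=T_K\,\alpha_{v'-Kv}\,g,
$$
where $T_K$ is a polynomial of weight $K$ in the $\alpha_{kv}$, and $T_1\doteq\alpha_v$. By Lemmas 1 and 4(b), $\alpha_{v'-Kv}g$ vanishes for $K\ge3$ in (iii), and for $K\ge2$ in (iv) and (v). The remaining terms are given by (E1) and (E3). ∎

### 4.2 The first walls

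Put $q(x)=(x-t_1)(x-t_2)$. Call $k\geq1$ *special* if $q(x)$ divides $x^k+1$, and let
$$
Y=\mathbb C[p_k:k\text{ special}]\subset L.
$$
A special $k$ satisfies $\hbar^k=1$. It also satisfies $k\ge3$, since $\hbar\ne1$. For most $t$ we have $Y=\mathbb C$.

Let $0\ne y\in Y$, and write $y[X+Ms]=\sum_{i\le l}y_is^i$ with $l=d^+(y)$. Then
$$
D_cy=\sum_{i\le l}h_{c+i}[-X]\,y_i,\tag{8}
$$
and the $y_i$ involve neither $p_1$ nor $p_2$. So for $c\ge0$ the polynomial $D_cy$ is nonzero and has degree exactly $c+l$ in $p_1$. If $2\in S$ and $c\ge2$, its coefficient of $p_1^{c+l-2}$ involves $p_2$.

**Lemma 6.** *If $y\in F_{b-1}\cap F_b^+$ and $D_by\in F_b\cap F_b^+$, then $y\in Y$.*

*Proof.* By (3), $0=\delta_{b+i}D_by=-\Theta_iy$ for $i\ge1$. Hence $y$ involves only those $p_k$ with $\hbar^k=1$.

Write $y[X+Ms(1+x)]=\sum_rP_r(x)s^r$. Then $P_r=0$ unless $\hbar^r=1$. Let $\mathfrak d$ be the divided difference at $t_1,t_2$, regarded as a functional on Laurent polynomials in $x$. It kills multiples of $q$. Conversely, $\mathfrak d(P)=\mathfrak d(xP)=0$ implies $q\mid P$. We have
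$$
(D(u)y)[X+Ms]=\Big(1-M\sum_{i\ge1}\mathfrak d(x^i)(us)^i\Big)\,\Omega[-uX]\,y[X+Ms+M/u].
$$
Take the coefficient of $u^bs^{b+r}$ for $r\geq1$. Since $y$ and $D_by$ lie in $F_b^+$, we get
$$
\sum_{l\ge0}h_l[-X]\,\mathfrak d\big(x^{b-l}P_{r+l}\big)=0.
$$
Suppose that $r\ge1$ is maximal with $q\nmid P_r$. Then $r\ge2$ and $P_{r-1}=0$. The equations for $r$ and $r-1$ give $\mathfrak d(x^bP_r)=\mathfrak d(x^{b-1}P_r)=0$, a contradiction.

Thus $y[X+Ms(1+x)]\equiv y$ modulo $q$. Taking the logarithm of the translation gives $(1+x^k)\partial_ky\equiv0$ modulo $q$ for all $k\in S$. ∎

**Proposition 3.** *Let $2\le b<m$. Let $U\subset F_b\cap F_b^+\cap L_m$ be a subspace not contained in $F_{b-1}$ and invariant under $C_w$ for $0<w<1/(b-1)$. Then $U$ contains $D_by$ for some $y\in Y$ of degree $m-b$ with $3\le d(y)\le b-2$.*

*Proof.* Put $\delta=\delta_b$ and $U_j=\delta^jU$. These spaces lie in $F_b\cap F_b^+$, and they are $C_{1/b}$-invariant by (5). Lemmas 5(ii) and 6 show:
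$$
\text{if }x\in U_j\text{ and }\delta^2x=0,\text{ then }\delta x\in Y\text{ and }D_b\delta x\in U_j.\tag{9}
$$
Let $J\ge1$ be maximal with $U_J\ne0$. Then $U_J\subset Y\cap F_{b-1}$ and $D_bU_J\subset U_{J-1}$.

We use the walls $w_j=j/(jb-1)$, which are smaller than $1/(b-1)$ for $j\ge2$. Put $A_j=\alpha_{(jb-1,j)}$ and $A_j^*=\alpha_{(1-jb,-j)}$. By (E3),
$$
[\delta,A_{j+1}]\doteq A_j,\qquad[\delta,A_j^*]\doteq A_{j+1}^*.
$$
Lemma 4(c) and induction give $A_j^*\doteq\delta_{b-1}\delta^{j-1}$ on $F_b$.

Fix $j\ge2$ and $x\in U$, and put $g=\delta_{b-1}\delta^{j-1}x$. Suppose that $g\in F_{b-1}$, and that for all $a\ge2j$ the total degree of $\hat x(s_1,\dots,s_a)$ is at most $a(b-1)+j-1$. Then (7) gives $(C_{w_j}-1)x\doteq A_jg$. Applying $\delta^{j-1}$, we obtain
$$
D_{b-1}g\in U_{j-1}.\tag{10}
$$

First take $j=J+1$. A monomial of $\hat x$ has at most $J$ exponents equal to $b$, so the degree bound holds. Here $g\in Y\cap F_{b-1}$, and (10) gives $D_{b-1}g\in Y$. By (8) this forces $g=0$. Hence $U_J\subset F_{b-2}$.

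Now suppose that $J\ge2$. Then $2\in S$: otherwise $\hat x(s,-s)=x$, which gives $\delta^2=0$ on $F_b$. Take $j=J$. In a monomial with $J$ exponents equal to $b$, all other exponents are at most $b-2$. So the degree bound holds again.

Choose $0\ne y\in U_J$ and $x\in U$ with $\delta^{J-1}x=D_by$. By (3), $g\doteq p_1y\in F_{b-1}$. Therefore $U_{J-1}$ contains both
$$
D_by\qquad\text{and}\qquad D_{b-1}(p_1y)=(M-p_1\partial_1)D_by.
$$
By (3), $\delta$ sends both to multiples of $y$. So some $f=(\lambda+\mu p_1\partial_1)D_by$ with $(\lambda,\mu)\ne(0,0)$ lies in $U_{J-1}\cap\ker\delta$. Applying (9) to $U_{J-2}$ gives $f\in Y$. But $\lambda+\mu i$ cannot vanish at both $i=b+d^+(y)$ and $i=b+d^+(y)-2$. By (8), $f$ involves $p_1$ or $p_2$, a contradiction.

Thus $J=1$. Any nonzero $y\in U_1$ has positive degree $m-b$, so $d(y)\ge3$. ∎

### 4.3 Crossing the next walls

**Proposition 4.** *In the setting of Proposition 3, put $N=b+d(y)$. Then $U$ is not invariant under all of the operators $C_{2/N}$ and $C_{1/c}$, $N/2\le c<b$.*

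*Proof.* Suppose that it is. Let $y_*\in Y$ be the leading coefficient of $\hat y(s)$. Put $g_c=p_1^{b-c}y$ and $x_c=D_cg_c$. Then $d(g_c)=N-c$ and $\delta_{N-c}g_c\doteq y_*$. Starting from $x_b\in U$, Lemma 5(iii) shows that $x_c\in U$ for all $N/2<c\le b$.

If $N=2c+1$, Lemma 5(iv) gives $[D_{c+1},D_c]y_*\in U\subset F_b$.

If $N=2c$, Lemma 5(iii) gives $\kappa x_c+\tau\in U$, where $\tau\doteq Ty_*$. By (3) we have $x_c\in F_b$, so $\tau\in F_b$ too. By (5) and Lemma 5(i),(ii),
$$
C_{1/c}\,\tau=\hbar^{-2c}\tau,\qquad C_{1/c}\,x_c=\hbar^{-c}(x_c+D_c^2\delta_cg_c).
$$
Hence $D_c^2y_*\in F_b$.

Since $\Theta(s)y_*=y_*$, the relations (3) give, for $j>b$ and in the two cases respectively,
$$
\delta_j[D_{c+1},D_c]y_*=(\phi_{j-c}-\phi_{j-c-1})D_{N-j}y_*,\qquad \delta_jD_c^2y_*=-\phi_{j-c}D_{N-j}y_*.
$$
Take $j=N-2,N-1,N$. These exceed $b$, and $D_{N-j}y_*\ne0$ by (8). So one of the sequences $(\phi_i)_{i\ge1}$ and $(\phi_{i+1}-\phi_i)_{i\ge1}$ has three consecutive zeros.

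Both sequences satisfy the reversible recurrence with characteristic polynomial $\prod_{i=1}^3(x-t_i)$. Hence $(\phi_i)_{i\geq1}$ is constant. As no $t_i$ equals $1$, it is zero. This contradicts $\phi_1\ne0$. ∎

## 5. Irreducibility

### 5.1 Two pseudo-reflections

Let $m\ge3$. On $L_m$ we have
$$
C_{1/m}=1+D_m\delta_m,\qquad C_{1/(m-1)}=1+D_{m-1}\delta_{m-1}.
$$
The images of $C_{1/m}-1$ and $C_{1/(m-1)}-1$ are spanned by $D_m1=\pm e_m$ and $D_{m-1}p_1$. By (3),
$$
\delta_{m-1}e_m\doteq p_1,\qquad\delta_mD_{m-1}p_1=\phi_1.\tag{11}
$$
So both operators are pseudo-reflections, meaning that they differ from $1$ by an operator of rank one. Their determinants $\hbar^{-m}$ and $\hbar^{1-m}$ are distinct.

If $\dim L_m\ge2$, then
$$
(F_{m-1}/F_{m-2})_m\ne0.\tag{12}
$$
Indeed, choose $k\in S$ with $2\le k\le m$. A suitable combination $f$ of $p_1^m$ and $p_1^{m-k}p_k$ has $d(f)=m-1$.

**Lemma 7.** *Let $V\subset L_m$ be invariant under these two pseudo-reflections and their conjugates by $\iota$. Then either $V\subset F_{m-2}\cap F_{m-2}^+$, or $e_m\in V$ and $\delta_mV\ne0$.*

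*Proof.* If $V\not\subset F_{m-2}$, then $V$ contains $e_m$ or $D_{m-1}p_1$. By (11) it contains both, and $\delta_mV\neq0$.

If $V\not\subset F_{m-2}^+$, then $h_m\in V$ by symmetry. The numbers $h_i[-M]=-M\mathfrak d(x^i)$ do not vanish for two consecutive values of $i\geq1$. So $d(h_m)\ge m-1$, and the first case applies. ∎

### 5.2 Proof of Theorem 1

The cases $m\le1$ are trivial. Let $m\ge2$ and let $0\neq U\subset L_m$ be $G$-invariant. Let $b$ be minimal with $U\subset F_b\cap F_b^+$. By Lemma 4(a), $b\ge2$. Propositions 3 and 4, applied to $U$ or to $\iota U$, show that $b=m$.

If $m=2$, then $U$ contains $e_2$ or $h_2$. Since $\nabla h_2=-\hbar e_2$, it contains both, and $U=L_2$.

If $m\ge3$, Lemma 7 gives $e_m\in U$ and $\delta_mU\ne0$. The pairing (6) is perfect on $L_m$. If $U$ were proper, its annihilator would be a nonzero invariant subspace at $t^{-1}$, and so would contain $e_m$. But $\langle f,e_m\rangle\doteq f[-M]\doteq\delta_mf$, so $\delta_mU=0$. This is a contradiction. ∎

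## 6. Galois groups

Throughout this section $m\ge3$ and $\dim L_m\ge2$.

### 6.1 Systems of imprimitivity

**Proposition 5.** *There is no decomposition $L_m=V_1\oplus\dots\oplus V_r$ with $r\ge2$ and all $\dim V_i\ge2$ whose summands are permuted by $G$.*

*Proof.* Suppose there is one. By Theorem 1 the permutation action is transitive. An element of $G$ that fixes a nonzero vector of $V_i$ preserves $V_i$. In particular, pseudo-reflections preserve every summand.

By Lemma 7 we can number the summands so that $U=V_2\oplus\dots\oplus V_r$ lies in $F_{m-2}\cap F_{m-2}^+$. Let $b$ be minimal with $U\subset F_b\cap F_b^+$, so that $2\le b\le m-2$. Applying $\iota$ if necessary, assume $U\not\subset F_{b-1}$. We show that $U$ is invariant under all the operators in Propositions 3 and 4, which is a contradiction.

*Step 1: the walls $w<1/(b-1)$.* Put $k=m-b$ and $W=\delta_bF_b$. This graded space is stable under all $\partial_i$, and $W_l\cong(F_b/F_{b-1})_{b+l}$. The map
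$$
(\partial_i)_{i=1}^k:W_k\to\bigoplus_{i=1}^kW_{k-i}
$$
is injective, where $\partial_i=0$ for $i\notin S$. Multiplication by $p_1^i$ embeds $(F_b/F_{b-1})_{m-i}$ into $(F_{b+i}/F_{b+i-1})_m$. Hence
$$
\dim W_k\le\sum_{i=1}^k\dim W_{k-i}\le\dim(L/F_b)_m\le\dim V_1 .
$$

Suppose equality holds throughout. Then $p_1\in W_1$ by (12). So some $f$ has $\partial_{k-1}f=p_1$ and all other derivatives zero, which forces $k=2$. It follows that $\dim W_2=2$, so $2\in S$. Also $m\ge4$ and $U=F_{m-2}\cap L_m$. Choose $f\in L_2$ with $d(f)=1$. By Lemma 4(a), $d^+(f)=2$. Then $f^2p_1^{m-4}$ lies in $U$ but not in $F^+_{m-2}$, which is impossible.

Thus $\dim(F_b/F_{b-1})_m<\dim V_1=\dim V_i$, and each $V_i$ with $i\ge2$ meets $F_{b-1}$ nontrivially. By Lemma 5(i), $U$ is invariant under $C_w$ for $0<w<1/(b-1)$. Let $y$ be given by Proposition 3, and put $d=d(y)$ and $N=b+d$.

*Step 2: a vector in $V_1$.* Special numbers now exist, so $t_1$ and $t_2$ have even order and $S$ contains all odd numbers. The special numbers are the odd multiples of the least one, $k_0\geq3$.

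If $\zeta^{k_0}=-1$, then $\hat y(s,\zeta s)=y$. Hence the leading coefficient $y_*$ of $\hat y(s)$ satisfies $d(y_*)\le d-k_0$. By induction,
$$
\deg y\le d+(d-k_0)+\dots+k_0\le d(d+3)/6.
$$
If $d<6$, then $\deg y=d=k_0$.

For a strict partition $\lambda$, the Schur $Q$-function $Q_\lambda$ is a polynomial in the odd power sums. It has degree $\lambda_1$ in each variable and a nonzero coefficient of $p_1^{|\lambda|}$ [Mac, III.8]. So $Q'_\lambda=Q_\lambda[-\hbar X/M]$ lies in $F_{\lambda_1}$. Choose $f\in F_b$ of degree $\deg y$ as follows.

- If $d\ge6$, take $f=Q'_\lambda$ with $\lambda_1\le d-2$. This is possible because $d(d+3)/6\le\binom{d-1}2$.
- If $d=4$ or $5$, take any $f$ with $\partial_1f=Q'_{(d-2,1)}$.
- If $d=3$, take $f=p_1^3$.

Put $y'=\partial_1f\neq0$. Then $d(y')\le d-2$ if $d>3$, and $d(y')=d-1$ if $d=3$. Since $\hbar^{\deg y'}=\hbar^{-1}\ne1$, we have $\Theta(s)y'\ne y'$.

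The operator $C_{1/(b+1)}$ is the identity on $U$, so the image of $C_{1/(b+1)}-1$ lies in $V_1$. By Lemma 5(v), $D_{b+1}y'\in V_1$.

*Step 3: the walls $1/c$.* We claim that $C_{1/c}V_1=V_1$ and $D_c(p_1^{b+1-c}y')\in V_1$ whenever $c\le b$ and $2c\ge b+d(y')+2$.

Argue by descending induction on $c$, and put $g=p_1^{b-c}y'\in F_{c-2}$. We know that $D_{c+1}g\in V_1$. By Lemma 5(iii),
$$
C_{1/c}D_{c+1}g=D_{c+1}g+\kappa D_c(p_1g).
$$
So it suffices to prove that $C_{1/c}V_1=V_1$. For $c=b$ this is Step 1. If it fails for some $c<b$, the displayed vector lies in $U\subset F_b$. Applying $\delta_{c+1+i}$ gives
$$
(\kappa\phi_1-1)\,\Theta_ig=\kappa\,p_1\Theta_{i+1}g\qquad(i\ge b-c).
$$
The largest $l$ with $\Theta_lg\ne0$ satisfies $l\ge b-c+1$. The equation for $i=l$ gives $\kappa\phi_1=1$. The equation for $i=l-1$ then gives $\Theta_lg=0$, a contradiction.

*Step 4: the wall $2/N$.* Suppose $d>3$. Step 3 covers all $c\ge N/2$. If $N=2c+1$, Lemma 5(iv) shows that $C_{2/N}$ fixes $D_{c+1}(p_1^{b-c}y')\in V_1$. This vector is nonzero by (3), because $\Theta(s)y'\neq y'$. So $C_{2/N}V_1=V_1$.

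Suppose $d=3$. Step 3 covers all $c>N/2$, and $N=m$. If $m$ is odd, $C_{2/m}-1$ has rank at most one, so $C_{2/m}$ preserves the summands.

Finally let $d=3$ and $m=2c$. Here $t_1,t_2$ are distinct cube roots of $-1$ with $\hbar\ne1$, so $2\notin S$ and $\hbar^3=1$. On the successive quotients of $0\subset\ker\delta_c\subset\ker\delta_c^2\subset L_m$, the operator $C_{1/c}$ acts by $1,\hbar^{-c},\hbar^{-2c}$. The last quotient has dimension at most one. A cycle of $l>1$ summands would contribute a multiset of eigenvalues stable under the $l$-th roots of unity. Then $l=3$, and each cube root of unity would have multiplicity at least two. This is impossible, so $C_{1/c}$ preserves the summands. ∎

### 6.2 Monomial and finite groups

**Lemma 8.** *Let $o$ be even. If all conjugates of a root of unity $\zeta$ over $\mathbb Q(\mu_o)$ lie in an open half circle, then $\zeta^{\operatorname{lcm}(o,3)}=1$.*

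*Proof.* Let $\zeta$ and $\mu_o$ generate $\mu_N$, and let $p$ be a prime dividing $N/o$. The conjugates of $\zeta$ over $\mathbb Q(\mu_{N/p})$ fill at least $p-1$ vertices of a regular $p$-gon, and all $p$ vertices if $p^2\mid N$. Hence $p=3$ and $9\nmid N$. ∎

**Proposition 6.** *Suppose the image of $G$ in $GL(L_m)$ is monomial, or is finite modulo scalars. Then $m=3$ and $\{t_1,t_2\}=\{\zeta,-\zeta\}$ for a primitive cube root of unity $\zeta$.*

*Proof.* *Step 1: $\hbar$ is a root of unity.* In the finite case this follows from the eigenvalues of $C_{1/m}$.

A monomial pseudo-reflection is either diagonal, or exchanges two coordinate lines and has determinant $-1$. If both pseudo-reflections of §5.1 were diagonal, (11) would force them to have the same fixed hyperplane, contrary to (12). So one of them is diagonal and the other has determinant $-1$.

*Step 2: $t_1$ and $t_2$ are roots of unity.* Otherwise neither is, and $L=\Lambda$. The vectors $h_m[X/(1-t_i)]$, $i=1,2$, are then eigenvectors with simple eigenvalues for every positive power of $\nabla$. This excludes the finite case.

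In the monomial case, some powers of $\nabla$ and $\iota\nabla\iota$ are diagonal. So the four vectors $h_m[\pm X/(1-t_i)]$ span coordinate lines. These lines are distinct, since $t_1\ne t_2^{\pm1}$. None of the four vectors is fixed by $C_{1/m}$, since $h_m[\pm(1-t_i)]\ne0$. But a monomial pseudo-reflection moves at most two basis vectors.

*Step 3: definiteness.* Write $t_1=e^{2\pi ix}$ and $t_2=e^{-2\pi ix'}$ with $x\neq x'$ in $(0,1)$. Up to a scalar, (6) gives an invariant Hermitian form on $L_m$. The sign of $p_\mu$ for this form is that of $\prod_i\sin(\pi\mu_ix)\sin(\pi\mu_ix')$.

In the finite case the form is definite, by irreducibility. In the monomial case, the diagonal pseudo-reflection shows that one coordinate line is orthogonal to the others. Transitivity then makes the form definite again. Thus
$$
\sin(\pi kx)\sin(\pi kx')\ge0\qquad(1\le k\le m).\tag{13}
$$
The generators of $G$ are defined over $\mathbb Q(t_1,t_2)$, so (13) also holds for every Galois conjugate of $t$.

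*Step 4: the three cases.* Suppose first that $2\notin S$, say $x=1/2$. By (13) with $k=3$, all conjugates have $x'\in[1/3,2/3]$. So $t_2$ has order $3$. Then $\dim L_m\ge2$ requires $m\ge5$, and (13) fails for $k=5$.

Suppose next that $2,3\in S$. Then $x$ and $x'$ lie in the same component of $(0,1)\setminus\{\frac13,\frac12,\frac23\}$. So every conjugate of $\hbar$ has real part greater than $-1/2$, which forces its order $o$ to be $4$, $6$ or $10$. Pass to a conjugate with $x'-x=\eta$, where $\eta=\frac14,\frac16,\frac3{10}$ respectively. All conjugates over $\mathbb Q(\hbar)$ then satisfy
$$
x\in(0,\tfrac13-\eta)\cup(\tfrac23,1-\eta).
$$
This set lies in an open half circle. By Lemma 8, $x$ is a multiple of $\frac1{12},\frac16,\frac1{30}$ respectively. The set contains no such number.

It remains to treat $2\in S$, $3\notin S$, say with $x=1/3$. All conjugates over $\mathbb Q(\mu_6)$ have $x'\in(0,1/2)$. Lemma 8 gives $x'=1/6$, that is, $t_2=-t_1$. Now (13) fails for $k=4$, so $m=3$. ∎

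### 6.3 Proof of Theorem 2

The exceptional case is checked in the Appendix. In all other cases, let $\mathbf G\subset GL(L_m)$ be the Zariski closure. By Theorem 1 and Propositions 5 and 6, it is irreducible and primitive, and its identity component $\mathbf G^0$ is not scalar.

By Clifford theory, $L_m=A\otimes B$, where $A$ is an irreducible $\mathbf G^0$-module of dimension at least $2$, and $\mathbf G\subset GL(A)\otimes GL(B)$. A tensor product of two matrices of size at least $2$ is never a pseudo-reflection. Hence $\dim B=1$, and the derived Lie algebra $\mathfrak g$ of $\mathbf G$ is semisimple and irreducible.

We now use [K, Theorem 1.4]. It states that an irreducible semisimple Lie algebra normalized by a pseudo-reflection $\gamma$ is $\mathfrak{sl}$, unless it is $\mathfrak{sp}$ with $\det\gamma=1$ or $\mathfrak{so}$ with $\det\gamma=-1$. The two pseudo-reflections of §5.1 have different determinants, so $\mathfrak g=\mathfrak{sl}(L_m)$. ∎

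Corollary 1 follows, since $L_3\neq\Lambda_3$ in the exceptional case.

**Corollary 2.** *For $\hbar\neq1$, the Lie algebra of the Galois group of (1), modulo its radical, is $\bigoplus_m\mathfrak{sl}(L_m)$. The sum runs over the distinct values $m=n-|\nu|$ in Theorem 1 for which the Galois group of $L_m$ contains $SL(L_m)$.*

*Proof.* It suffices to show that these simple quotients are distinct. For $m'<m$, conjugation by $C_{1/m}$ is trivial on $\mathfrak{sl}(L_{m'})$ and nontrivial on $\mathfrak{sl}(L_m)$. ∎

## Appendix. Examples

**Case $n=2$.** Equation (1) is hypergeometric, with exponent differences $\epsilon_1-\epsilon_2$ at $0$ and $\infty$, and $2(\epsilon_1+\epsilon_2)$ at $-1$. We have
$$
\nabla h_2=-\hbar e_2,\qquad\nabla e_2=h_2+(t_1+t_2)e_2,\qquad(\nabla\iota\nabla\iota)^{-1}=1+D_2\delta_2=C_{1/2}.
$$
The last identity is the relation in the fundamental group.

For $\epsilon_1=1/2$ and $\hbar\neq1$, Theorem 1 gives a factor $\chi_2$, which is the monodromy of $z^{1/2}$. The corresponding solution is
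$$
\psi=z^{-1/2}\big(\epsilon_2(z-1)p_1^2+(z+1)p_2\big).
$$

**Case $n=3$, exceptional parameters.** Let $t_1=e^{2\pi i/3}$ and $t_2=-t_1$, so that $\hbar=e^{\pi i/3}$. The space $L_3$ has the orthogonal basis $p_1^3,\ p_1p_2$, with squared norms in the ratio $3:1$. The vectors
$$
f_\pm=p_1^3\pm i\sqrt3\,p_1p_2
$$
are orthogonal. Both $h_3[X/(1-t_2)]$ and $D_2p_1=p_1e_2-Me_3$ are proportional to $f_+$ in $L_3$. Hence the unitary operators $\nabla$ and $C_{1/2}$ preserve both lines $\mathbb Cf_\pm$.

The operator $C_{1/3}$ is the orthogonal reflection with real root $p_1^3-3p_1p_2$. It exchanges the two lines, and so does $\iota$. The monodromy group is generated by $\nabla$, $\iota\nabla\iota$, $C_{1/2}$ and $C_{1/3}$, so it is monomial.
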